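# A short proof of well-posedness and regularity for the thin film equation near self-similarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seis proved that the thin film equation with linear mobility is globally well posed for small Lipschitz perturbations of the Smyth–Hill solution, in every dimension. He also proved that the solutions are smooth, and analytic in time and in the angular variables. We give a short self-contained proof, with uniqueness in a larger class. It uses no Gaussian kernel bounds, singular integrals, Muckenhoupt weights or flattening of the boundary. The linear theory rests on one integration-by-parts identity and on finite speed of propagation for a second-order wave equation.

## 1. Introduction

### The equation

Let $B$ be the open unit ball of $\mathbb R^N$, and set
$$\rho=\tfrac12(1-|z|^2),\qquad L=-\rho^{-1}\nabla\cdot(\rho^2\nabla)=-\rho\Delta+2z\cdot\nabla,\qquad A=L^2+NL .$$
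Seis [S] transforms the free boundary problem for $\partial_tu+\nabla\cdot(u\nabla\Delta u)=0$, near the Smyth–Hill solution, into
$$\partial_tw+Aw=f[w]\quad\text{in }(0,\infty)\times B,\qquad w(0)=g. \tag{1}$$
In self-similar variables the free boundary is $\{(1+w(t,z))z:|z|=1\}$. Write
$$D_1=\nabla,\qquad D_2=\nabla^2,\qquad D_3=\rho\nabla^3,\qquad D_4=\rho^2\nabla^4 .$$
The operator $A$ is a combination of the $D_k$ with polynomial coefficients:
$$A=\rho^2\Delta^2-6\rho\,z\cdot\nabla\Delta+2|z|^2\Delta+4\sum_{i,j}z_iz_j\partial_i\partial_j+(2N+4)(z\cdot\nabla-\rho\Delta). \tag{2}$$

As in [S], only the form of $f$ matters. It is a finite sum of terms $a(z,w,\nabla w)\,\Pi[w]$. Here $a$ is a real polynomial divided by a power of $1+w+z\cdot\nabla w$, and $\Pi[w]$ is a component of
$$\nabla w\otimes D_kw\quad(1\le k\le4)\qquad\text{or}\qquad(\rho\nabla^2w)^{\otimes i}\otimes D_kw\quad(i\ge1,\ k\ge2,\ i+k\le4). \tag{3}$$
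This covers all the terms $f^1,f^2,f^3$ of [S]. We treat every $f$ of this form.

### The known result

Put $\|g\|_{\rm Lip}=\|g\|_\infty+\|\nabla g\|_\infty$ and $\theta=\max(r,\sqrt{\rho(z)})$, and let
$$Q_r(z)=(\tfrac12r^4,r^4)\times\Big\{y\in\bar B:\ |y-z|\le r\big(\sqrt{\rho(y)}+\sqrt{\rho(z)}+\sqrt{|y-z|}\big)\Big\}.$$
The seminorm $\|w\|_{X(p)}$ is the sum of
$$\sup_{z\in\bar B,\ 0<r\le1}c\,|Q_r(z)|^{-1/p}\|u\|_{L^p(Q_r(z))}+\sup_{T\ge1}T\|u\|_{L^p((T,T+1)\times B)}$$
over the four pairs $(u,c)=(\partial_tw,r^3/\theta),\ (D_2w,r\theta),\ (D_3w,r^2),\ (D_4w,r^3/\theta)$.

**Theorem A** (Seis [S, Theorems 1 and 2]). *Let $p>N+4$. There are $\varepsilon,\varepsilon_0>0$ such that for $\|g\|_{\rm Lip}\le\varepsilon_0$, problem (1) has a solution with*
$$\sup_t\|w(t)\|_{\rm Lip}+\|w\|_{X(p)}\le C\|g\|_{\rm Lip}.$$
*It is unique among solutions for which the left side is at most $\varepsilon$. It is smooth, and analytic in time and in the angular directions.*

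The proof in [S] follows the method of Koch [K], Kienzler [Ki] and John [J]. It derives local energy estimates of all orders for the fourth-order equation, and then Gaussian bounds for the Green function. It then applies weighted Calderón–Zygmund theory on a space of homogeneous type and localizes the resulting $L^p$ estimates. Several lemmas are imported from work on the porous medium equation.

I know of no other proof of Theorem A. Seis and Winkler [SW] build on it to obtain refined estimates and sharp asymptotics. In one dimension, and for more regular data, there are related theories in weighted Sobolev spaces [GKO, G, GI] and Hölder spaces [GK].

### What is proved here

Let $d\mu=\rho\,dz$, and let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ be the norm and inner product of $H=L^2(B,\mu)$. A *solution* on $(0,T)$ is a real function $w$ such that:

- $\sup_t\|w(t)\|_{\rm Lip}\le\frac12$;
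- $\partial_tw$ and the $D_kw$ belong to $L^2_{\rm loc}((0,T);H)$;
- the equation holds almost everywhere, and $w(t)\to g$ in $H$ as $t\to0$.

With $\bar t=\min(t,1)$, define a length and four weights by
$$h_t(z)=\bar t^{1/4}\sqrt{\rho(z)}+\bar t^{1/2},\qquad m_1=1,\quad m_2=\frac1{h_t},\quad m_3=\frac1{\bar t^{1/2}},\quad m_4=\frac{h_t}{\bar t}.$$

**Theorem B.** *There are $\varepsilon,\varepsilon_0,C>0$, depending only on $N$ and $f$, such that the following holds for $\|g\|_{\rm Lip}\le\varepsilon_0$.*

*(a) Problem (1) has a solution $w$ on $(0,\infty)$ with*
$$\sup_{t,z}\Big(|w|+e^t\frac{|\partial_tw|}{m_4}+e^t\sum_{k=1}^4\frac{|D_kw|}{m_k}\Big)\le C\|g\|_{\rm Lip}.$$
*It depends analytically on $g$ in this norm.*

*(b) Every solution $\tilde w$ on an interval $(0,T)$ with datum $g$ and $\sup_t\|\tilde w(t)\|_{\rm Lip}\le\varepsilon$ equals $w$.*

*(c) The solution is $C^\infty$ on $(0,\infty)\times\bar B$ and analytic on $(0,\infty)\times B$. For every $R\in[0,1]$, the function $(t,\omega)\mapsto w(t,R\omega)$ is analytic on $(0,\infty)\times S^{N-1}$.*

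Theorem A follows for every $p\ge2$ (Section 8). Part (b) is stronger than the uniqueness in Theorem A, since it assumes no bound in $X(p)$.

The main contribution is the proof, which makes three simplifications.

1. One identity gives elliptic estimates of all orders on the whole ball (Section 2). The wave equation turns them into a pointwise bound for $e^{-tA}$ (Section 3). The fourth-order equation is never localized.
2. This bound gives a Schauder estimate on Euclidean balls of radius $h_t$ (Section 4). The norms are multiplicative, so one application of the implicit function theorem gives existence and the parameter dependence needed for analyticity (Section 5).
3. Rough solutions occur only as competitors in the uniqueness statement, where an $L^2$ energy estimate suffices (Section 6). No $L^p$ theory is needed.

Beyond textbook facts on Hilbert spaces, Sobolev spaces and the Fourier transform, we use only the holomorphic implicit function theorem in Banach spaces [D, Theorem 15.3].

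**Credit for ideas.** The wave equation method is due to Cheeger, Gromov and Taylor [CGT]. The length $h_t$ is the size of the intrinsic balls of [K, S]. The polynomial eigenfunctions of $A$ are known explicitly [MS], though we do not need the formulas. Section 4 adapts the classical semigroup proof of Schauder estimates (see [L]).

The parameter trick is Angenent's [A]; see also [EPS, KL, S]. Lemma 5 is a weighted form of the Gagliardo–Nirenberg argument, and restarting at positive times to prove uniqueness is in the spirit of [BC]. Reading the equation as an ODE in the normal variable comes from [S].

Constants in $\lesssim$ and $\sim$ depend only on $N$, $f$ and the order of the derivatives involved.

## 2. Elliptic estimates

For $u,v\in C^\infty(\bar B)$ we have $\langle Lu,v\rangle=\int\rho^2\nabla u\cdot\nabla v\,dz$. Also, $L$ preserves the polynomials of degree at most $n$, for every $n$. Hence $H$ has an orthonormal basis of polynomial eigenfunctions of $L$, with nonnegative eigenvalues. We define functions of $L$ in this basis, in particular $S(t)=e^{-tA}$.

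**Lemma 1.** *The kernel of $L$ consists of the constants, and all other eigenvalues are at least $2$. For integers $0\le j\le k$ and $u\in\operatorname{Dom}(L^{k-j/2})$,*
$$\|\rho^{j/2}\nabla^ku\|\lesssim\|L^{k-j/2}u\|.$$
*Consequently, for $r>0$ and $n\ge k-j/2$,*
$$r^{2k-j}\|\rho^{j/2}\nabla^ku\|\lesssim\|(1+r^2L)^nu\|. \tag{4}$$

*Proof.* By density it suffices to treat real polynomials.

*The case $j=k$.* Put $(u,v)_k=\int\rho^{k+1}\nabla^ku\cdot\nabla^kv\,dz$, where the dot contracts all indices. Since $\nabla\rho=-z$, Leibniz' rule gives
$$\nabla^kLu\cdot\nabla^kv=-\rho\nabla^k\Delta u\cdot\nabla^kv+z\cdot J+2k\nabla^ku\cdot\nabla^kv+\tbinom k2\nabla^{k-2}\Delta u\cdot\nabla^{k-2}\Delta v,$$
where
$$J_i=2\,\partial_i\nabla^ku\cdot\nabla^kv+k\,\nabla^{k-1}\Delta u\cdot\partial_i\nabla^{k-1}v.$$
Terms with a zero coefficient are omitted. Multiply by $\rho^{k+1}$, integrate, and use $\int\rho^{k+1}z\cdot J=\frac1{k+2}\int\rho^{k+2}\nabla\cdot J$. The terms containing $\nabla^k\Delta u\cdot\nabla^kv$ cancel, leaving
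$$\begin{aligned}(Lu,v)_k={}&\frac2{k+2}(u,v)_{k+1}+2k\,(u,v)_k\\&+\frac k{k+2}\int\rho^{k+2}\nabla^{k-1}\Delta u\cdot\nabla^{k-1}\Delta v+\binom k2\int\rho^{k+1}\nabla^{k-2}\Delta u\cdot\nabla^{k-2}\Delta v .\end{aligned}$$
Each term on the right is a nonnegative symmetric form. By symmetry, eigenfunctions with different eigenvalues are orthogonal for every $(\cdot,\cdot)_k$. By nonnegativity, $Lu=\lambda u$ implies
$$\tfrac2{k+2}(u,u)_{k+1}+2k\,(u,u)_k\le\lambda\,(u,u)_k .$$
Taking $k=1$ gives $\lambda\ge2$ unless $u$ is constant. Induction gives $(u,u)_k\lesssim\lambda^k\|u\|^2$. Summing over eigenspaces proves the case $j=k$.

*The case $j<k$.* Integrate $v^2$ against the identity
$$\nabla\cdot(\rho^{j+2}z)=(N+2j+4)\rho^{j+2}-(j+2)\rho^{j+1}.$$
Integration by parts and Cauchy–Schwarz give the Hardy inequality
$$\|\rho^{j/2}v\|\lesssim\|\rho^{(j+1)/2}v\|+\|\rho^{(j+2)/2}\nabla v\|.$$
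Apply it to $v=\nabla^ku$ and use induction on $k-j$. The lower power of $L$ that appears is controlled by the spectral gap. ∎

## 3. A pointwise bound for the semigroup

For $r>0$ and $z\in\bar B$ put
$$\ell(r,z)=r\sqrt{\rho(z)}+r^2,\qquad U(r,z)=\{y\in\bar B:|y-z|\le\ell(r,z)\}.$$
Thus $h_t=\ell(\bar t^{1/4},\cdot)$. We need two geometric facts.

First, $\sqrt{\rho(y)}\le\sqrt{\rho(z)}+\sqrt{|y-z|}$, so
$$\ell(r,y)\le\tfrac32\ell(r,z)+\tfrac12|y-z|\qquad(y,z\in\bar B). \tag{5}$$
Using this also with $y$ and $z$ exchanged, we get $\ell(r,y)\sim\ell(r,z)$ for $y\in U(r,z)$.

Second, concavity gives $\rho(z+s(y-z))\ge s\rho(y)$ for $0<s\le1$. Hence for $F\ge0$ and $V\subset\bar B$,
$$\int_VF(z+s(y-z))\,d\mu(y)\le s^{-N-1}\int_{z+s(V-z)}F\,d\mu. \tag{6}$$
Taking $F=1$ and $s=\Lambda^{-2}$ shows that $\mu(U(\Lambda r,z))\le\Lambda^{2N+2}\mu(U(r,z))$ for $\Lambda\ge1$.

**Lemma 2.** *For $g\in L^\infty(B)$, $t>0$, $z\in\bar B$ and $k\ge0$,*
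$$h_t(z)^k\,|\nabla^kS(t)g(z)|\lesssim G:=\sup_y\frac{|g(y)|}{1+|y-z|/h_t(z)}.$$
*If $k\ge1$, the right side can be replaced by $e^{-2t}G$.*

*Proof. Step 1: a Sobolev inequality.* Write $\ell=\ell(r,z)$ and $U=U(r,z)$. For a polynomial $u$ and $y\in U$, Taylor's formula at $y$ gives
$$|u(z)|\le\sum_{j\le N+1}\ell^j|\nabla^ju(y)|+\ell^{N+2}\int_0^1s^{N+1}|\nabla^{N+2}u|(z+s(y-z))\,ds .$$
Integrating over the convex set $U$ and using (6), we obtain
$$\mu(U)|u(z)|\le\sum_{j\le N+2}\ell^j\int_U|\nabla^ju|\,d\mu.$$
Apply this to $\nabla^ku$. By (5), $\ell^j\lesssim r^j\rho^{j/2}+r^{2j}$ on $U$. So Cauchy–Schwarz and (4) give
$$\ell^k|\nabla^ku(z)|\lesssim\mu(U)^{-1/2}\|(1+r^2L)^{k+N+2}u\|. \tag{7}$$
For $r=2$ we have $U=\bar B$. Hence the eigenfunction expansion of any $u\in\bigcap_n\operatorname{Dom}(L^n)$ converges in $C^\infty(\bar B)$, and (7) holds for all such $u$. It also follows that $(t,g)\mapsto S(t)g$ is continuous from $(0,\infty)\times H$ to $C^\infty(\bar B)$.

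*Step 2: finite speed of propagation.* We claim that for $g\in H$ and $s\in\mathbb R$,
$$\int_{U(r,z)}|\cos(s\sqrt L)g|^2\,d\mu\le\int_{U(r+|s|,z)}|g|^2\,d\mu. \tag{8}$$
We may assume that $g$ is a real polynomial and $s>0$. Let $v$ solve $v_{ss}+Lv=0$ with $v(0)=0$ and $v_s(0)=g$, so that $v_s=\cos(s\sqrt L)g$. The energy density $e=v_s^2+\rho|\nabla v|^2$ satisfies
$$\partial_s(\rho e)=\nabla\cdot(2\rho^2v_s\nabla v),\qquad|2\rho^2v_s\nabla v|\le\sqrt\rho\,\rho e .$$
There is no flux through $\partial B$. Moreover $(\partial_r\ell)^2=\rho(z)+4\ell\ge\rho$ on $U(r,z)$, for every $r$. So the ball $U(R-s,z)$ shrinks with speed at least $\sqrt\rho$, and $\int_{U(R-s,z)}e\,d\mu$ is nonincreasing for $0\le s<R$. This proves (8).

*Step 3: $t\le1$.* Let $r=t^{1/4}$. Then $S(t)=\phi(r\sqrt L)$, where $\phi(\xi)=\exp(-\xi^4-Nr^2\xi^2)$. These functions are even and form a bounded set in the Schwartz class.

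Write $\phi(\xi)=\int\hat\phi(s)\cos(s\xi)\,ds$ and split $\hat\phi$ by a smooth even dyadic partition of unity. This gives $\phi=\sum_{n\ge0}\phi_n$, where $\hat\phi_n$ is supported in $\{|s|\le2^n\}$ and
$$|\phi_n(\xi)|\le C_M2^{-nM}(1+\xi^2)^{-M}\qquad\text{for every }M.$$
Let $g_n=g\,\mathbf 1_{U(2^{n+1}r,z)}$. By (8), $\phi_n(r\sqrt L)g=\phi_n(r\sqrt L)g_n$ on $U$. Since $|g_n|\lesssim4^nG$, the volume bound after (6) gives $\|g_n\|\lesssim2^{n(N+3)}\mu(U)^{1/2}G$. Taking $M=k+N+4$ and applying (7), we get
$$\ell^k|\nabla^k\phi_n(r\sqrt L)g(z)|\lesssim2^{-n}G.$$
Now sum over $n$.

*Step 4: $t\ge1$.* Here $1\le h_t\le2$ and $\|g\|_\infty\le3G$. Constants are fixed by $S(t)$, so we may subtract the $\mu$-mean of $g$. Then apply (7) with $r=2$, using $(1+4\lambda)^ne^{-t(\lambda^2+N\lambda)}\le C_ne^{-2t}$ for $\lambda\ge2$. ∎

## 4. A Schauder estimate

Let $U_t(z)=\{y\in\bar B:|y-z|\le h_t(z)\}$ and $\kappa=h_t/\bar t^{1/2}=1+\bar t^{-1/4}\sqrt\rho$. The definitions give
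$$m_1\le2m_2,\qquad m_3=\kappa m_2,\qquad m_4=\kappa m_3,\qquad\rho+h_t\le\kappa h_t. \tag{9}$$
Each ratio $m_k/m_4$ is nondecreasing in $t$. All these weights change by a bounded factor when $z$ moves within $U_t(z)$, or when $\bar t$ changes by a factor of at most $2$.

For a function $u$ on $\bar B$ set
$$[u]_{t,z}=|u(z)|+\sup_{y\in U_t(z),\,y\ne z}\frac{|u(y)-u(z)|}{(|y-z|/h_t(z))^{1/2}} .$$
Then $[uv]_{t,z}\le[u]_{t,z}[v]_{t,z}$ and $[u]_{t,z}\lesssim\sup_{U_t(z)}(|u|+h_t|\nabla u|)$.

For a weight $m(t,z)$, let $\mathcal C(m)$ be the Banach space of continuous complex functions on $(0,\infty)\times\bar B$ with norm $\sup_{t,z}[u(t)]_{t,z}/m(t,z)$. Multiplication $\mathcal C(m)\times\mathcal C(m')\to\mathcal C(mm')$ is bounded. In particular, $\mathcal C(1)$ is a unital Banach algebra containing the polynomials in $z$. By (9), $\rho\in\mathcal C(\kappa h_t)$. Define the Banach spaces
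$$\mathcal X=\{w\in\mathcal C(1):D_kw\in\mathcal C(e^{-t}m_k)\text{ for }1\le k\le4\},\qquad\mathcal Y=\mathcal C(e^{-t}m_4).$$
Here $D_kw$ is taken in $B$ and extended by continuity. By (2) and (9), $A:\mathcal X\to\mathcal Y$ is bounded.

**Proposition 3.** *For Lipschitz $g$ and $F\in\mathcal Y$, the function*
$$w(t)=\mathcal S(g,F)(t):=S(t)g+\int_0^tS(\sigma)F(t-\sigma)\,d\sigma$$
*solves $\partial_tw+Aw=F$, and*
$$\|w\|_{\mathcal X}+\sup_t\bar t^{-1/4}\|w(t)-g\|_\infty\lesssim\|g\|_{\rm Lip}+\|F\|_{\mathcal Y}.$$

*Proof.* Normalize the right side to be $1$. Lemma 2 with $k=0$, applied to $g-g(z)$, gives $|S(t)g-g|\lesssim h_t\lesssim\bar t^{1/4}$. The same lemma bounds the integral by $C\int_0^te^{-s}\bar s^{-3/4}ds\lesssim\bar t^{1/4}$.

It remains to estimate $D_kw$ for $1\le k\le4$. Apply Lemma 2, with orders $k$ and $k+1$, to $v-v(y)$ for a bounded function $v$. Using (9), we find
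$$\big(|D_kS(\sigma)v|+h_\sigma|\nabla D_kS(\sigma)v|\big)(y)\lesssim e^{-2\sigma}\,\frac{m_k(\sigma,y)}{h_\sigma(y)}\,\sup_x\frac{|v(x)-v(y)|}{1+|x-y|/h_\sigma(y)}. \tag{10}$$
For $v=g$ the supremum is at most $h_\sigma(y)$. This gives the required bound for $S(t)g$.

Now fix $t$, and put $s=t-\sigma$ and $u_\sigma=D_kS(\sigma)F(s)$. From $h_s\le(\bar s/\bar t)^{1/4}h_t$ and (5),
$$|F(s,x)|\lesssim e^{-s}\,\bar s^{-3/4}\,\bar t^{-1/4}\big(h_t(y)+|x-y|\big)\qquad(x,y\in\bar B). \tag{11}$$

*The range $\sigma\ge\bar t/2$.* The weights at times $\sigma$ and $t$ are comparable. So (10) and (11) give
$$[u_\sigma]_{t,z}\lesssim e^{-t}m_k(t,z)\cdot e^{-\sigma}\,\bar s^{-3/4}\,\bar t^{-1/4}.$$
The integral of the second factor over $0<\sigma<t$ is at most $5$.

*The range $\sigma<\bar t/2$.* Now the weights at times $s$ and $t$ are comparable. We have
$$|F(s,x)-F(s,y)|\lesssim e^{-t}m_4(t,y)\,(\xi^{1/2}+\xi),\qquad\xi=|x-y|/h_t(y).$$
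This follows from the Hölder bound if $x\in U_s(y)$, and from (11) otherwise. Hence the supremum in (10) is at most $Ce^{-t}m_4(t,y)(h_\sigma(y)/h_t(y))^{1/2}$. Furthermore,
$$\frac{m_k(\sigma,y)}{h_\sigma(y)}=\frac1\sigma\,\frac{m_k}{m_4}(\sigma,y)\le\frac1\sigma\,\frac{m_k}{m_4}(t,y).$$
Therefore, on $U_t(z)$,
$$|u_\sigma|+h_\sigma|\nabla u_\sigma|\lesssim K\,\frac{h_\sigma^{1/2}}\sigma,\qquad K=\frac{e^{-t}m_k(t,z)}{h_t(z)^{1/2}}.$$
At any fixed point, the substitution $\eta=h_\sigma$ satisfies $d\sigma/\sigma\le4\,d\eta/\eta$. Thus $\int_0^{\bar t/2}|u_\sigma(z)|\,d\sigma\lesssim Kh_t(z)^{1/2}$.

Next let $y\in U_t(z)$ and $\delta=|y-z|$. If $h_\sigma(z)<\delta$, then $h_\sigma(y)\le2\delta$ by (5), and we bound $u_\sigma(y)$ and $u_\sigma(z)$ separately. If $h_\sigma(z)\ge\delta$, we use the gradient bound on the segment $[z,y]$, where $h_\sigma\sim h_\sigma(z)$. The result is
$$\int_0^{\bar t/2}|u_\sigma(y)-u_\sigma(z)|\,d\sigma\lesssim K\int_0^{2\delta}\eta^{-1/2}d\eta+K\delta\int_\delta^\infty\eta^{-3/2}d\eta\lesssim K\delta^{1/2}.$$

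Together, the two ranges give $\big[\int_0^tu_\sigma\,d\sigma\big]_{t,z}\lesssim e^{-t}m_k(t,z)$.

The same bounds show that the integrals converge at both endpoints, uniformly in $z$ and locally uniformly in $t$. This gives their continuity and justifies taking $D_k$ under the integral sign. Finally, pairing $w$ with functions in $C_c^\infty(B)\subset\operatorname{Dom}(A)$ gives $\partial_tw=F-Aw$ in distributions. The right side is continuous, so the equation holds classically. ∎

## 5. Existence

We solve (1) together with a family of transformed equations, which will give analyticity. Let $q=(\alpha,\Omega,b)$ consist of a scalar, an antisymmetric matrix and a vector, all small. Put
$$\chi=1-e^{-t},\qquad\Phi_t(z)=e^{\chi\Omega}z+\chi\rho(z)b .$$
Then $\Phi_0=\mathrm{id}$ and
$$\rho\circ\Phi_t=\rho\,\big(1-\chi\,b\cdot e^{\chi\Omega}z-\tfrac12\chi^2\rho\;b\cdot b\big). \tag{12}$$
For small real $q$, the map $\Phi_t$ is $C^1$-close to the identity on $2B$ and preserves the sign of $\rho$. It is therefore a diffeomorphism of $\bar B$. Substitute
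$$W(t,z)=w\big((1+\alpha)t,\Phi_t(z)\big). \tag{13}$$
By the chain rule and (12), $D_kw$ becomes
$$D_k^qW=\sum_{j=1}^kc_{kj}D_jW,\qquad D_k^0=D_k.$$
The coefficients $c_{kj}$ are polynomials in $z$, $\chi$, $b$, $e^{\chi\Omega}$ and $1/\det\nabla\Phi_t$. So they extend to holomorphic $\mathcal C(1)$-valued functions of small complex $q$. The same is true of $\Phi_t$, of $\partial_t\Phi_t$ and of the bracket in (12).

Let $A^q$ and $f^q$ be obtained from $A$ and $f$ by replacing $z$ with $\Phi_t(z)$ and $D_k$ with $D_k^q$. For real $q$, equation (1) is equivalent to
$$\partial_tW+AW=\mathcal N(q,W):=AW+(1+\alpha)\big(f^q[W]-A^qW\big)+\partial_t\Phi_t\cdot D_1^qW. \tag{14}$$

**Proposition 4.** *There are $\varepsilon_1>0$ and a holomorphic map $(q,g)\mapsto W(q,g)\in\mathcal X$, defined for $|q|,\|g\|_{\rm Lip}<\varepsilon_1$, such that $W(q,g)$ solves (14) with datum $g$. It is real for real $(q,g)$, and $\|W(q,g)\|_{\mathcal X}\lesssim\|g\|_{\rm Lip}$.*

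*Proof.* For $W\in\mathcal X$, (9) and (12) give
$$D_k^qW\in\mathcal C(e^{-t}m_k),\qquad(\rho\circ\Phi_t)\,D_2^qW\in\mathcal C(\kappa).$$
We have $m_k\lesssim m_4$ for all $k$, and $\kappa^im_k\le m_4$ for $k\ge2$, $i+k\le4$. Hence each product in (3) is a bounded multilinear map into $\mathcal Y$. The coefficients $a$ are holomorphic with values in $\mathcal C(1)$, by the Neumann series for the denominator. Thus $\mathcal N$ is holomorphic near $(0,0)$, with values in $\mathcal Y$.

Also $\mathcal N(q,0)=0$ and $\mathcal N(0,W)=f[W]=O(\|W\|_{\mathcal X}^2)$. So the derivative of $W-\mathcal S(g,\mathcal N(q,W))$ with respect to $W$ at the origin is the identity. The implicit function theorem gives a locally unique zero $W(q,g)$, holomorphic in $(q,g)$. Local uniqueness shows that it is real for real data and that $W(q,0)=0$. The latter gives the estimate. ∎

Set $w_g=W(0,g)$, and decrease $\varepsilon_1$ so that $\sup_t\|w_g(t)\|_{\rm Lip}\le\frac12$. Since $\partial_tw_g=f[w_g]-Aw_g$ in $\mathcal Y$, this proves **Theorem B(a)**.

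Proposition 3 and the bound $|Lw_g|\lesssim\kappa\lesssim\bar t^{-1/4}$ also give, uniformly in $g$,
$$\|w_g(t)-g\|^2+t\|Lw_g(t)\|^2\lesssim t^{1/2}\qquad(0<t\le1). \tag{15}$$

## 6. Uniqueness

**Lemma 5.** *Let $\|\nabla v\|_\infty\le\delta\le1$ and $D_kv\in H$ for $k\le4$. Then $v\in\operatorname{Dom}(L^2)$, and $Lv$ and $L^2v$ are given by the differential expressions. With $V_k=|\nabla^kv|$,*
$$\|\rho V_2^2\|+\|\rho^2V_2V_3\|+\|\rho^2V_2^3\|\lesssim\delta\,\|L^2v\|.$$

*Proof.* Mollify the dilates $v(sz)$, let $s\uparrow1$, and use $\rho(z)\le\rho(sz)$. This gives $v_n\in C^\infty(\bar B)$ converging to $v$ uniformly and in $H^4_{\rm loc}(B)$, with
$$\|\nabla v_n\|_\infty\le\delta,\qquad\limsup_n\|D_kv_n\|\le\|D_kv\|.$$
For $j=1,2$ and each eigenfunction $\varphi$, the identity $\langle L^jv_n,\varphi\rangle=\langle v_n,L^j\varphi\rangle$ passes to the weak limit. This proves the first assertion.

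Call the three norms $P,Q,R$, and let $K=\sum_{k=2}^4\|D_kv\|$. Lemma 1 gives $K\lesssim\|L^2v\|$. By Fatou's lemma it suffices to prove $P+Q+R\lesssim\delta K$ for smooth $v$.

For Lipschitz $\psi\ge0$ vanishing on $\partial B$, one integration by parts gives
$$\int\psi V_k^2\,dz\lesssim\int V_{k-1}\big(\psi V_{k+1}+|\nabla\psi|V_k\big)\,dz .$$
Taking $k=3$ and $\psi=\rho^5V_3$, we get
$$\int\rho^5V_3^3\lesssim\int(\rho^5V_2V_3V_4+\rho^4V_2V_3^2)\le QK.$$
Taking $k=2$ and $\psi=\rho^3V_2^2,\ \rho^5V_3^2,\ \rho^5V_2^4$ in turn, we get
$$\begin{aligned}P^2&\lesssim\delta\int(\rho^3V_2^2V_3+\rho^2V_2^3)\le\delta PK,\\Q^2&\lesssim\delta\int(\rho^5V_3^3+\rho^5V_2V_3V_4+\rho^4V_2V_3^2)\lesssim\delta QK,\\R^2&\lesssim\delta\int(\rho^5V_2^4V_3+\rho^4V_2^5)\le\delta R(Q+P).\end{aligned}$$
The claim follows. ∎

**Proof of Theorem B(b).** Let $\varepsilon<\varepsilon_1$ be small, and let $\tilde w$ be any solution with $\sup_t\|\tilde w(t)\|_{\rm Lip}\le\varepsilon$. Its datum satisfies $\|g\|_{\rm Lip}\le\varepsilon$. We show that $\tilde w$ equals $w=w_g$.

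*Step 1: an energy estimate.* Put $v=\tilde w-w$ and $F=f[\tilde w]-f[w]$, so that $\partial_tv+Av=F$. By Proposition 4 and (9),
$$|D_kw|+|\Pi[w]|\lesssim\varepsilon m_4,\qquad\rho|D_2w|\lesssim\varepsilon\kappa,\qquad\rho|D_3w|\lesssim\varepsilon\kappa^2 .$$
Write each term of $F$ as $(\tilde a-a)\Pi[w]+\tilde a\,(\Pi[w+v]-\Pi[w])$, where $\tilde a=a(z,\tilde w,\nabla\tilde w)$. Expanding the products (3) gives
$$|F|\lesssim\varepsilon\Big(m_4(|v|+V_1)+\sum_{k=2}^4\kappa^{4-k}|D_kv|\Big)+\rho V_2^2+\rho^2V_2V_3+\rho^2V_2^3 .$$
Let $r=\bar t^{1/4}$. The large bracket, multiplied by $\bar t$, is at most a constant times
$$|v|+(r^2+r\rho^{1/2})V_1+(r^4+r^2\rho)V_2+(r^4\rho+r^3\rho^{3/2})V_3+r^4\rho^2V_4 .$$
Every term here is covered by (4) with $n=2$. Together with Lemma 5, this gives
$$\bar t\,\|F\|\lesssim\varepsilon\big(\|v\|+\bar t\,\|L^2v\|\big).$$

Since $\partial_tv$ and $L^2v$ lie in $L^2_{\rm loc}((0,T);H)$, the function $E=\|v\|^2+\bar t\,\|Lv\|^2$ is locally absolutely continuous. We have $\langle v,Av\rangle\ge\|Lv\|^2$ and $\langle L^2v,Av\rangle\ge\|L^2v\|^2$. So for small $\varepsilon$,
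$$\begin{aligned}E'&\le2\langle v+\bar tL^2v,\,F-Av\rangle+\|Lv\|^2\\&\le-2\bar t\,\|L^2v\|^2+\frac{C\varepsilon}{\bar t}\big(\|v\|+\bar t\,\|L^2v\|\big)^2\le\frac E{4\bar t}.\end{aligned}$$
Thus $t^{-1/4}E$ is nonincreasing for $t\le1$. If $E=O(t^{1/2})$ as $t\to0$, then $E$ vanishes for small $t$, and hence on $(0,T)$ by Gronwall's inequality. In view of (15), we conclude that $\tilde w=w_g$ provided
$$\|\tilde w(t)-g\|^2+t\|L\tilde w(t)\|^2=O(t^{1/2})\qquad\text{as }t\to0. \tag{16}$$

*Step 2: condition (16) always holds.* Fix $s\in(0,T)$. Near $s$, the function $\|\partial_t\tilde w\|$ is square integrable and $\|L\tilde w\|$ is continuous. So the shifted solution $\tilde w(s+\cdot)$ satisfies (16) with datum $\tilde w(s)$. By Step 1 it equals $w_{\tilde w(s)}$. Now (15) gives
$$\|\tilde w(s+t)-\tilde w(s)\|^2+t\|L\tilde w(s+t)\|^2\le Ct^{1/2}\qquad(0<t<\min(1,T-s)),$$
with $C$ independent of $s$. Letting $s\to0$ proves (16). ∎

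## 7. Analyticity and smoothness

We now prove **Theorem B(c)**. Let $\|g\|_{\rm Lip}\le\varepsilon_0$, with $\varepsilon_0$ small compared with $\varepsilon$, and let $w=w_g$.

### Analyticity

For small real $q$, undoing the substitution (13) turns $W(q,g)$ into a solution of (1) with datum $g$ and Lipschitz norm at most $C\varepsilon_0\le\varepsilon$. By uniqueness this solution is $w$. So (13) holds with $W=W(q,g)$.

Let $u$ be one of $w,\nabla w,\nabla^2w$. Then
$$q\longmapsto u\big((1+\alpha)t,\Phi_t(z)\big)$$
extends holomorphically to $|q|<\varepsilon_1$, as the value at $(t,z)$ of $W$, $D_1^qW$ or $D_2^qW$. The extension is bounded uniformly in $z\in\bar B$ and locally uniformly in $t>0$. Varying $(\alpha,b)$ shows that $w$ is analytic on $(0,\infty)\times B$.

Next fix $t$ and $z=R\omega$ with $|\omega|=1$, and take $b=\beta e^{\chi\Omega}\omega$ for a scalar $\beta$. Then
$$(\alpha,\Omega,\beta)\longmapsto u\big((1+\alpha)t,\ (R+\chi\rho\beta)\,e^{\chi\Omega}\omega\big) \tag{17}$$
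extends holomorphically to a fixed neighborhood of $0$, with the same bounds. The map $\Omega\mapsto e^{\chi\Omega}\omega\in S^{N-1}$ is an analytic submersion at $0$. This proves analyticity in $(t,\omega)$, uniformly in $R\in[0,1]$. In particular, the free boundary is analytic.

### Smoothness up to the boundary

Use the coordinates $x=1-|z|\in(0,\frac12)$ and $y=(t,\omega)$, with $y$ in a small relatively compact coordinate patch. Let $\mathcal R_n$ be the set of smooth functions $v(x,y)$ such that
$$x^i\partial_x^{i+j}\partial_y^\nu v\quad\text{is bounded for all }i\ge0,\text{ all }\nu,\text{ and }0\le j\le n .$$
By Leibniz' rule, $\mathcal R_n$ is an algebra. It is stable under $\partial_y$, under $x\partial_x$, and under taking reciprocals of functions bounded away from zero. We use three further properties.

* **(R1)** $v\in\mathcal R_{n+1}$ if and only if $v,\partial_xv\in\mathcal R_n$. Hence $x\mathcal R_n\subset\mathcal R_{n+1}$.
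* **(R2)** If $c\in\mathcal R_{n+1}$, then $c-c|_{x=0}=x\int_0^1(\partial_xc)(sx,y)\,ds\in x\mathcal R_n$.
* **(R3)** Let $\gamma(y)\ge1$ be bounded together with all its derivatives. If $v$ is bounded and $(x\partial_x+\gamma)v=G\in\mathcal R_n$, then $v\in\mathcal R_n$.

For (R3), note that $x^{-\gamma}$ is unbounded, so $v=\int_0^1s^{\gamma-1}G(sx,y)\,ds$. Now differentiate under the integral sign.

Cauchy's estimates for (17), with $\rho\sim x$, show that $w,\nabla w,\nabla^2w\in\mathcal R_0$. Hence $w\in\mathcal R_2$. Suppose that $w\in\mathcal R_{n+2}$, and put $u=\partial_x^2w\in\mathcal R_n$. We show that $u\in\mathcal R_{n+1}$.

Write $\equiv$ for equality modulo $\mathcal R_{n+1}$. The functions $\partial_tw$, $\nabla w$ and $a(z,w,\nabla w)$ all lie in $\mathcal R_{n+1}$. We have $\rho=x-x^2/2$, and $\nabla$ equals $-\omega\,\partial_x$ plus angular derivatives with smooth coefficients. So (R1) gives
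$$D_kw\equiv(-\omega)^{\otimes k}\,x^{k-2}\partial_x^{k-2}u\in\mathcal R_n\qquad(k=2,3,4).$$
Inserting this into (2), we obtain
$$Aw\equiv x^2u_{xx}+6xu_x+6u=(x\partial_x+2)(x\partial_x+3)u .$$

The products of the second kind in (3) lie in $x\mathcal R_n$, so they are $\equiv0$. Those of the first kind carry the small factor $\nabla w$. Equation (1) therefore reads
$$(1+c_2)x^2u_{xx}+(6+c_1)xu_x+(6+c_0)u\equiv0,$$
where $c_i\in\mathcal R_{n+1}$ and $|c_i|\le C\varepsilon_0$. Neither the functions $c_i$ nor the constant $C$ depend on $n$.

By (R2) and (R1), we may replace each $c_i$ by its value at $x=0$. The roots $-2,-3$ of the unperturbed operator are simple. So for small $\varepsilon_0$, dividing by $1+c_2$ and factoring gives
$$(x\partial_x+\gamma_1(y))(x\partial_x+\gamma_2(y))\,u\in\mathcal R_{n+1},$$
where $\gamma_1,\gamma_2$ are close to $2,3$ and have bounded derivatives. Both $u$ and $xu_x$ are bounded. Two applications of (R3) give $u\in\mathcal R_{n+1}$, and hence $w\in\mathcal R_{n+3}$.

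By induction, all derivatives of $w$ are bounded up to $x=0$. Thus $w\in C^\infty((0,\infty)\times\bar B)$, which completes the proof of Theorem B. ∎

## 8. Theorem B implies Theorem A

Let $r\le1$ and $(t,y)\in Q_r(z)$. Put $\delta=|y-z|$ and $\rho_0=\min(\rho(y),\rho(z))$. Then
$$\delta\le2r(\sqrt{\rho_0}+\sqrt\delta)\le2r\sqrt{\rho_0}+2r^2+\tfrac12\delta,$$
so $\delta\le4\min(\ell(r,y),\ell(r,z))$. By (5), $h_t(y)\sim\ell(r,z)\sim r\theta$. Hence on $Q_r(z)$,
$$\frac1{m_2}\sim r\theta,\qquad\frac1{m_3}\sim r^2,\qquad\frac1{m_4}\sim\frac{r^3}\theta.$$
These are the weights in $X(p)$. For $t\ge1$ we have $m_k\sim1$, and $Te^{-T}$ is bounded. So Theorem B(a) gives the estimate of Theorem A for every $p$.

For uniqueness, let $p\ge2$, and let $\tilde w$ be a weak solution of (1) with $\sup_t\|\tilde w(t)\|_{\rm Lip}+\|\tilde w\|_{X(p)}\le\varepsilon$. Each slab $(\frac12r^4,r^4)\times\bar B$ is covered by finitely many cylinders $Q_r(z)$. Therefore $\partial_t\tilde w$ and the $D_k\tilde w$ lie in $L^2_{\rm loc}((0,\infty);H)$, and the equation holds almost everywhere. The datum is attained weakly, and hence uniformly because of the Lipschitz bound. So $\tilde w$ is a solution in our sense, and Theorem B(b) gives $\tilde w=w$.

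The regularity assertions of Theorem A are contained in Theorem B(c). ∎
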